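\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\go}[1]{\mathfrak{#1}}
\newcommand{\fl}[1]{\mathbb{#1}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\tr}{\mathop{\rm tr}\nolimits}
\newcommand{\A}{{\cal A}}
\newcommand{\F}{{\cal F}}
\newcommand{\E}{{\cal E}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Lagrangians for Pohlmeyer reduction:\\ existence and classification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The symmetric space sine-Gordon (SSSG) equations produced by Pohlmeyer reduction are known to follow from a gauged WZW action with a potential when their two gauge groups are isomorphic in an anomaly-free way. We construct an action that needs no relation between the two groups. It contains a pure-gauge auxiliary scalar and covers every reduction of definite signature. Under an irreducibility assumption, and in arbitrary signature, we then classify the sigma models with a potential that describe the SSSG equations without additional modes. They are the gauged WZW models attached to regular Lagrangian subalgebras of the sum of the two gauge algebras. In definite signature, one exists if and only if the anomaly-free condition holds. For the lightlike reduction of $AdS_n$, $n\geq3$, none exists. For its generic solutions we give instead a higher-derivative Poincar\'e invariant action without the additional chiral functions of the known one.

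\medskip\noindent
{\sc Keywords:} Sigma Models, Integrable Field Theories, Bosonic Strings
\end{abstract}

\section{Introduction}

Pohlmeyer reduction turns the field equations of a two-dimensional sigma model, with its chiral densities held constant, into a relativistic integrable system of sine-Gordon type~\cite{Pohl}. If the target is a symmetric space $F/G$, the outcome is a set of symmetric space sine-Gordon (SSSG) equations~\cite{SSSG}. They are labelled by two tangent vectors $\Lambda_+$ and $\Lambda_-$, and their gauge group is the product of the centralisers $H^{(+)}$ and $H^{(-)}$ of those vectors in $G$. Since the reduction is performed on the equations, it does not supply an action. Bakas, Park and Shin found one in the form of a gauged Wess-Zumino-Witten (gWZW) action with a potential~\cite{BPS}. Grigoriev and Tseytlin explained it as a partial gauge fixing, and it underlies the reduced $AdS_5\times S^5$ superstring~\cite{GT,MSN}.

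The most general result of this kind known to us is due to Miramontes~\cite{M}. He showed that a gWZW action exists if $H^{(+)}$ and $H^{(-)}$ are the images of one group under two embeddings that obey the anomaly-free condition, and that this action is not unique. His analysis covers definite signature and $AdS_n$, but it leaves out the lightlike reduction of $AdS_n$. Hoare and Tseytlin later obtained a conformally invariant action for that case~\cite{HT}. Its solutions contain arbitrary chiral functions that are absent from the SSSG equations.

Three questions remain. First, in rank larger than one the two centralisers can differ even in dimension, and then~\cite{M} gives no action. (For principal chiral models there is the first-order action of~\cite{FR}, which relies on the target being a group.) Second, it is not known whether the condition of~\cite{M} is necessary, or whether Lagrangians other than gWZW ones exist. Third, one would like a lightlike action without the additional functions.

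The purpose of this paper is to answer these questions. In Section~\ref{Reduction} we set up the reduction in arbitrary signature. In Section~\ref{Actions} we construct actions that require only that the invariant form be non-degenerate on each centraliser (Theorem~1). The tools used there are borrowed. They are the anomalous gauged WZW functional~\cite{Witten}, its completion by a Chern-Simons term~\cite{MS}, the boundary conditions defined by Lagrangian subalgebras~\cite{Severa}, and the auxiliary scalar of Pasti, Sorokin and Tonin~\cite{PST} in the polynomial form of~\cite{Mkr,ACHST}. Different left and right groups also occur in chiral gauged WZW models~\cite{Chiral}, which however carry additional chiral fields.

Section~\ref{Classification} contains the main result, Theorem~2. It starts from an arbitrary sigma model with a potential, with no symmetry assumed, and shows that it can describe the SSSG equations without additional modes only if it is a gWZW model. This makes the sufficient condition of~\cite{M} necessary in definite signature, and identifies what replaces it in general. Section~\ref{Examples} gives examples. Section~\ref{AdS} deals with $AdS_n$ and gives the lightlike action (Theorem~3). Section~\ref{Conclusions} states what remains open, and two algebraic facts are proved in the appendices. All statements are classical and local.

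\section{Reduction of sigma models on symmetric spaces of arbitrary signature}
\label{Reduction}

Let $F$ be a real semisimple matrix group and $F/G$ a symmetric space with $G$ connected. Write ${\go f}={\go g}\oplus{\go p}$, and let $\la\,,\ra$ be a non-zero multiple of the Killing form of ${\go f}$. In terms of currents $J_\pm\in{\go p}$ and a ${\go g}$-connection $B_\pm$, the sigma model equations are
\begin{equation}
\partial_\mp J_\pm+[B_\mp,J_\pm]=0,\qquad
[\partial_++B_+,\partial_-+B_-]+[J_+,J_-]=0 .
\label{sigma}
\end{equation}
The reduction requires all the densities $\mathop{\rm Tr}J_\pm^n$ to be constant, which fixes the eigenvalues of $J_\pm$.

In definite signature these constraints are solved by the polar decomposition~\cite{M}. In general the following argument replaces it. The elements of ${\go p}_{\fl C}$ with given eigenvalues form finitely many $G_{\fl C}$-orbits~\cite{KR}. The real points of each of these form finitely many locally closed $G$-orbits~\cite{BHC}. By~(\ref{sigma}), the orbit of $J_\pm$ depends only on $x^\pm$. When an interval is split into finitely many locally closed sets, their interiors have dense union. Hence, away from a nowhere dense set of characteristics, $J_\pm$ stay locally in fixed orbits ${\cal O}_\pm=G\cdot\Lambda_\pm$. The elements $\Lambda_\pm$ need not commute or be semisimple. We absorb the mass scales into them.

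As in~\cite{M}, choose the gauge $J_+=\Lambda_+$, $J_-=J\equiv\gamma^{-1}\Lambda_-\gamma$ with $\gamma\in G$, and let ${\go h}_\pm$ be the centraliser of $\Lambda_\pm$ in ${\go g}$. The first equations in~(\ref{sigma}) give
\[
B_-=A^R_-\in{\go h}_+,\qquad
B_+=K_+\equiv\gamma^{-1}\partial_+\gamma+\gamma^{-1}A^L_+\gamma,\quad A^L_+\in{\go h}_- .
\]
The last one becomes the SSSG equation
\begin{equation}
\E\equiv\partial_-K_+-\partial_+A^R_-+[A^R_-,K_+]-W=0,\qquad W=[\Lambda_+,J].
\label{SSSG}
\end{equation}
Its gauge transformations are $\gamma\to h_-\gamma h_+^{-1}$ with $h_\pm\in H^{(\pm)}$. The function
\[
U=\la\Lambda_+,J\ra
\]
is gauge invariant and satisfies $\delta U=\la W,\gamma^{-1}\delta\gamma\ra$.

We will need a covariant way of writing~(\ref{SSSG}). Put ${\go d}={\go h}_-\oplus{\go h}_+$ and, for $\xi=(\xi_L,\xi_R)$ and $\eta$ in ${\go d}$,
\begin{equation}
(\xi,\eta)=\la\xi_L,\eta_L\ra-\la\xi_R,\eta_R\ra,\qquad
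\rho(\xi)=\gamma^{-1}\xi_L\gamma-\xi_R .
\end{equation}
Complete $A^L_+$ and $A^R_-$ in any way to a ${\go d}$-connection $\A=(A^L,A^R)$ with curvature $\F$, and let $k=\gamma^{-1}d\gamma+\rho(\A)$. A bar on a ${\go g}$-valued quantity denotes conjugation, as in $\bar k=\gamma k\gamma^{-1}$. The covariant derivative $D$ uses $A^R$ on unbarred quantities and $A^L$ on barred ones. The Maurer-Cartan identity reads
\begin{equation}
Dk+\tfrac12[k\wedge k]=\rho(\F),\qquad
D\bar k-\tfrac12[\bar k\wedge\bar k]=\bar\rho(\F),
\label{MC}
\end{equation}
and it gives two expressions for the SSSG equation,
\begin{equation}
\E=D_-k_+-\F^R_{+-}-W,\qquad
\bar\E=D_+\bar k_--\F^L_{+-}-\bar W .
\label{two}
\end{equation}
They are exchanged, up to sign, by $x^+\leftrightarrow x^-$, $\gamma\to\gamma^{-1}$, $\Lambda_+\leftrightarrow\Lambda_-$, $L\leftrightarrow R$. We call this operation the reflection.

The orthogonal complement of ${\go h}_\pm$ in ${\go g}$ is ${\go m}_\pm=[\Lambda_\pm,{\go p}]$, so $W\in{\go m}_+$ and $\bar W\in{\go m}_-$. We call the reduction \emph{non-degenerate} if ${\go g}={\go h}_\pm\oplus{\go m}_\pm$ for both signs, and we then write $P_\pm$ for the projector on ${\go h}_\pm$. This is the case whenever $\Lambda_\pm$ are semisimple, and so always in definite signature. For a non-degenerate reduction the conditions
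\begin{equation}
P_+k_+=0,\qquad P_-\bar k_-=0
\label{constraints}
\end{equation}
determine the two added components $A^R_+$ and $A^L_-$ and impose nothing else. Projecting~(\ref{two}) on ${\go h}_\pm$ shows that, with this completion, $\E=0$ implies $\F=0$.

\section{Lagrangian formulation with unrelated gauge groups}
\label{Actions}

In this section the reduction is non-degenerate and the world-sheet $\Sigma$ is a rectangle. We call an action \emph{exact} if two conditions hold. Its solutions, modulo its gauge symmetries, project onto all the SSSG solutions modulo gauge transformations. Moreover, the solutions with a given image depend on finitely many constants.

Normalise the WZW action by
$\delta S_{\rm WZW}=\int d^2x\,\la\gamma^{-1}\delta\gamma,\partial_-(\gamma^{-1}\partial_+\gamma)\ra$, with $d^2x=dx^+\wedge dx^-$, and define
\begin{align}
I[\gamma,\A]=S_{\rm WZW}[\gamma]+\int d^2x\,\Bigl(&\la A^R_-,K_+\ra-\la A^L_+,\partial_-\gamma\gamma^{-1}\ra-U\nonumber\\
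&-\tfrac12\la A^L_+,A^L_-\ra-\tfrac12\la A^R_+,A^R_-\ra\Bigr).
\label{I}
\end{align}
With $\epsilon=\gamma^{-1}\delta\gamma$, a variation of $\gamma$ gives $\delta K_+=\partial_+\epsilon+[K_+,\epsilon]$ and $\delta(\partial_-\gamma\gamma^{-1})=\gamma\,\partial_-\epsilon\,\gamma^{-1}$. Therefore
\begin{equation}
\delta I=\int d^2x\,\Bigl(\la\epsilon,\E\ra+\la\delta A^R_-,k_+\ra-\la\delta A^L_+,\bar k_-\ra\Bigr)+\frac12\int(\delta\A\wedge\A).
\label{dI}
\end{equation}
By~(\ref{two}), for every $\xi\in{\go d}$,
\begin{equation}
\la\rho(\xi),\E\ra=\la\xi_L,D_+\bar k_-\ra-\la\xi_R,D_-k_+\ra-(\xi,\F_{+-}).
\label{Noether}
\end{equation}
Hence, under a gauge transformation $\epsilon=\rho(\xi)$, $\delta\A=-D\xi$, the first integral in~(\ref{dI}) equals $-\int(\xi,\F)$.

The last term in~(\ref{dI}) is all that prevents $I$ from being an action for~(\ref{SSSG}) and~(\ref{constraints}). There are three ways to remove it. The third uses a \emph{Lagrangian subalgebra}, which is a subalgebra ${\go l}\subset{\go d}$ equal to its own orthogonal complement for $(\,,)$.

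\medskip\noindent
{\bf Theorem 1.} {\it For every non-degenerate reduction the following actions are exact.

{\rm(a)} The action
\[
S=I-\frac12\int_{M}\Bigl((\A\wedge d\A)+\tfrac13(\A\wedge[\A\wedge\A])\Bigr),
\]
where $M=\Sigma\times[0,\infty)$ is oriented so that $\partial M=\Sigma$. It is invariant under all infinitesimal $H^{(-)}\times H^{(+)}$ gauge transformations.

{\rm(b)} The two-dimensional, Lorentz invariant action
\begin{equation}
S[\gamma,\alpha,\zeta]=I[\gamma,\alpha\,d\zeta],
\label{Szeta}
\end{equation}
where $\alpha$ is a ${\go d}$-valued scalar and $\zeta$ is a real scalar with $\partial_\pm\zeta\neq0$ and connected level sets. Here $\zeta$ is pure gauge, and gauge transformations that depend only on $\zeta$ are divided out, as usual for actions of this type~{\rm\cite{PST,ACHST}}.

{\rm(c)} The gWZW action $S_{\go l}$ obtained by restricting $\A$ in $I$ to a Lagrangian subalgebra ${\go l}$, if one exists.}

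\medskip
In case (a), the variation of the Chern-Simons term is $-\int_M(\delta\A\wedge\F)-\frac12\int_\Sigma(\delta\A\wedge\A)$. The equations are therefore~(\ref{SSSG}), (\ref{constraints}) and $\F=0$ in $M$. For $\delta\A=-D\xi$ the bulk term equals $+\int_\Sigma(\xi,\F)$, which proves gauge invariance. An SSSG solution determines a flat connection on $\Sigma$. This extends to a flat connection on $M$, uniquely up to gauge transformations that are trivial on $\Sigma$.

In case (b), varying $\alpha$ or $\gamma$ gives no contribution to $(\delta\A\wedge\A)$. The corresponding equations are $\partial_-\zeta\,P_+k_+=0$, $\partial_+\zeta\,P_-\bar k_-=0$ and $\E=0$. They imply $\F=d\alpha\wedge d\zeta=0$. When they hold, the variation with respect to $\zeta$ reduces to
\[
\frac12\int(\alpha,\alpha)\,d\delta\zeta\wedge d\zeta=-\int\delta\zeta\,(\alpha,\F)=0,
\]
so $\zeta$ is arbitrary. For fixed $\zeta$, the solutions are thus the SSSG solutions whose flat connection is proportional to $d\zeta$. Every SSSG solution can be put in that form, for instance with $\A=0$. A gauge transformation relating two solutions of that form is constant on the level sets of $\zeta$. Such transformations change the Lagrangian by a total derivative, because $(\xi(\zeta),\F)=d\bigl((\xi,\alpha)\,d\zeta\bigr)$. So for each $\zeta$ the correspondence is one-to-one.

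In case (c), $(\delta\A\wedge\A)$ and $(\xi,\F)$ vanish identically, so $S_{\go l}$ is invariant under ${\go l}$-valued gauge transformations. Since ${\go l}^\perp={\go l}$, the equations for $\A$ say that $(0,P_+k_+)$ and $(P_-\bar k_-,0)$ lie in ${\go l}$. By~(\ref{I}) and the isotropy of ${\go l}$, the action is unchanged by arbitrary shifts of $\A_+$ in ${\go l}\cap{\go h}_+$ and of $\A_-$ in ${\go l}\cap{\go h}_-$. These shifts can be used to impose~(\ref{constraints}). The connection is then flat and can be gauged away within ${\go l}$. Conversely, every SSSG solution has a representative with $\A=0$, unique up to a constant element of $H^{(-)}\times H^{(+)}$. This completes the proof.

The actions of~\cite{BPS,M} belong to case (c), with ${\go l}$ the graph of an isometric isomorphism between ${\go h}_+$ and ${\go h}_-$. Cases (a) and (b) need no relation between the two algebras.

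\section{Classification of the sigma model Lagrangians}
\label{Classification}

We now ask when the SSSG equations have an ordinary Lagrangian,
\begin{equation}
{\cal L}=\tfrac12E_{ij}(\phi)\,\partial_+\phi^i\partial_-\phi^j-V(\phi).
\label{L}
\end{equation}
Here $\phi$ takes values in a coordinate ball $N$, and the metric $g_{ij}=E_{(ij)}$ is non-degenerate, of any signature. The reduction is no longer assumed to be non-degenerate.

A \emph{sigma model form} of the SSSG equations consists of such a Lagrangian, a smooth map $\gamma:N\to G$, and one-forms $a$ and $b$ on $N$ with values in ${\go h}_-$ and ${\go h}_+$, subject to two conditions.
\begin{itemize}
\item[(i)] For every local solution $\phi$, the fields $\gamma(\phi)$, $A^L_+=a(\partial_+\phi)$ and $A^R_-=b(\partial_-\phi)$ solve~(\ref{SSSG}).
\item[(ii)] Let $\omega=\gamma^{-1}d\gamma+\gamma^{-1}a\gamma-b$. At each point of $N$, the maps $\pi_+=[\omega,\Lambda_+]$ and $\pi_-=[J,\omega]$ are isomorphisms onto the tangent spaces of ${\cal O}_+$ at $\Lambda_+$ and of ${\cal O}_-$ at $J$.
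\end{itemize}
The dictionary in (i) is the most general Lorentz covariant one that is polynomial in derivatives and involves no mass scale. To understand (ii), note that $\pi_\pm(\partial_\pm\phi)=\partial_\pm J_\pm+[B_\pm,J_\pm]$. These are the quantities that can be prescribed freely on the two characteristics, so (ii) says that no modes are added or lost. We identify forms that differ by a change of coordinates, a $\phi$-dependent gauge transformation, a rescaling of ${\cal L}$, a constant or a total derivative.

We assume that $\Lambda_\pm\neq0$, that ${\go g}$ acts faithfully on ${\go p}$, and that one of the following holds.
\begin{itemize}
\item[(H1)] ${\go p}_{\fl C}$ is an irreducible ${\go g}$-module.
\item[(H2)] ${\go p}_{\fl C}={\go p}^{1}\oplus{\go p}^{-1}$, where ${\go p}^{\pm1}$ are irreducible and are the $\pm1$ eigenspaces of a central element $z\in{\go g}_{\fl C}$, and $\Lambda_\pm$ are semisimple.
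\end{itemize}
This includes all irreducible spaces of definite signature, with (H2) being the Hermitian case. It also includes every reduction of $AdS_n$ with $n\geq3$ and $\Lambda_\pm\neq0$.

Call a Lagrangian subalgebra ${\go l}$ \emph{regular} at $\gamma$ if $P_+\rho:{\go l}\to{\go h}_+$ and $P_-\bar\rho:{\go l}\to{\go h}_-$ are both isomorphisms. In that case~(\ref{constraints}) determines an ${\go l}$-valued $\A$ uniquely in terms of $\gamma$ and its derivatives.

\medskip\noindent
{\bf Theorem 2.} {\it Under these assumptions, a sigma model form exists if and only if the reduction is non-degenerate and ${\go d}$ has a Lagrangian subalgebra that is regular at some point of $G$. Every sigma model form is locally obtained from the action $S_{\go l}$ of such a subalgebra, by eliminating $\A$ and restricting $\gamma$ to a slice transverse to the gauge orbits.}

\medskip\noindent
{\bf Corollary.} {\it For an irreducible symmetric space of definite signature, a sigma model form exists if and only if there is a Lie algebra isomorphism ${\go h}_+\to{\go h}_-$ that preserves $\la\,,\ra$. Every such form is locally one of the gWZW models of~{\rm\cite{M}}.}

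\medskip
The proof uses the following algebraic facts, which are established in Appendix~\ref{AppLemma}.

\medskip\noindent
{\bf Lemma.} {\it Let ${\cal O}$ be either of the orbits ${\cal O}_\pm$, and ${\cal V}\subset{\cal O}$ a non-empty open subset.

{\rm(1)} ${\cal V}$ spans ${\go p}$.

{\rm(2)} Let $t,t'\in{\go p}_{\fl C}$ be non-zero, with $\la t,\ad_J^2t'\ra=0$ for all $J\in{\cal V}$. Then {\rm(H2)} holds, and one of $t,t'$ lies in ${\go p}^1$ and the other in ${\go p}^{-1}$.

{\rm(3)} If the reduction is non-degenerate, no non-zero element of ${\go h}_\pm$ commutes with ${\go m}_\pm$, and $P_\pm[{\go m}_\pm,{\go m}_\pm]$ spans ${\go h}_\pm$.}

\subsection{The metric and the potential}
\label{Metric}

We recall the geometry of~(\ref{L})~\cite{BCZ}. There are two metric connections $\nabla$ and $\bar\nabla$, with opposite, closed, totally skew torsions, such that the field equations are
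\[
\nabla_-\partial_+\phi=\bar\nabla_+\partial_-\phi=Z,\qquad Z=-\mathop{\rm grad}V .
\]
The connections and their curvatures obey
\begin{equation}
\bar\nabla_XY=\nabla_YX+[X,Y],\qquad
g(R(Y,Y')X,X')=g(\bar R(X,X')Y,Y').
\label{geometry}
\end{equation}
Applied to the Hessian of $V$, the first identity gives
\begin{equation}
g(\nabla_YZ,X)=g(\bar\nabla_XZ,Y).
\label{Hessian}
\end{equation}
We extend $\nabla$ by the gauge field $b$ on unbarred quantities, and $\bar\nabla$ by $a$ on barred ones.

Insert the dictionary (i) into~(\ref{two}), completing $\A$ as the pull-back of $(a,b)$. At a given point, $X=\partial_+\phi$ and $Y=\partial_-\phi$ are arbitrary. The terms independent of $X,Y$ and the terms bilinear in them therefore vanish separately:
\begin{equation}
\omega(Z)=W,\qquad
(\nabla_Y\omega)(X)=\F_b(X,Y),\qquad
(\bar\nabla_X\bar\omega)(Y)=\F_a(X,Y),
\label{basic}
\end{equation}
where $\F_a$ and $\F_b$ are the curvatures of $a$ and $b$. Since these commute with $\Lambda_-$ and $\Lambda_+$ respectively, $\pi_+$ is $\nabla$-parallel and $\gamma\pi_-\gamma^{-1}$ is $\bar\nabla$-parallel. Moreover, $\pi_+(Z)=-\ad_{\Lambda_+}^2J$ and $dJ+[b,J]=\pi_-$. Differentiating, and using the reflection, we find
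\begin{equation}
\pi_+(\nabla_YZ)=-\ad^2_{\Lambda_+}\pi_-(Y),\qquad
\pi_-(\bar\nabla_XZ)=-\ad^2_J\pi_+(X).
\label{dZ}
\end{equation}

The next observation will be used twice. Choose the radial gauge for $b$ centred at any point of $N$. In this gauge, every $\nabla$-parallel tensor has constant components in the frame $\pi_+$. On the other hand, $dJ=\pi_-$ at the centre, so by (ii) the values of $J$ fill an open subset of ${\cal O}_-$.

Let $T=[{\go g},\Lambda_+]$ and write $g=Q(\pi_+,\pi_+)$. In the radial gauge, $Q$ is a constant non-degenerate form on $T$. By~(\ref{Hessian}), the operator ${\cal M}X=\nabla_{\bar\nabla_XZ}Z$ satisfies
\[
g({\cal M}X,X')=g(\bar\nabla_XZ,\bar\nabla_{X'}Z),
\]
so it is self-adjoint. By~(\ref{dZ}), it acts on $T$ as $\ad^2_{\Lambda_+}\ad^2_J$. Define a constant linear map $C:T\to{\go p}$ by
\begin{equation}
\la Ct,p\ra=Q(\ad^2_{\Lambda_+}p,\,t),\qquad p\in{\go p}.
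\label{C}
\end{equation}
The image of $C$ is orthogonal to the kernel of the self-adjoint operator $\ad^2_{\Lambda_+}$ on ${\go p}$. Hence it lies in $\ad^2_{\Lambda_+}{\go p}\subset T$. The self-adjointness of ${\cal M}$ becomes
\[
\la Ct,\ad_J^2t'\ra=\la Ct',\ad_J^2t\ra ,\qquad t,t'\in T,
\]
for all $J$ in an open subset of ${\cal O}_-$. If $t'\in T_{\fl C}$ is an eigenvector of $C$ with eigenvalue $s$, this gives
\begin{equation}
\la(C-s)t,\ad_J^2t'\ra=0\qquad\text{for all }t\in T_{\fl C}.
\end{equation}

Suppose that $C\neq s$. By part (2) of the Lemma, (H2) holds and the kernel and the image of $C-s$ lie in opposite summands ${\go p}^{\pm1}$. Their dimensions add up to $\dim T$, so $T_{\fl C}$ is their direct sum and is stable under $\ad_z$. Since $[z,\Lambda_+]\in T_{\fl C}$, it follows that $\Lambda_+=\ad_z^2\Lambda_+\in T_{\fl C}$. This is impossible for a non-zero semisimple element. Therefore $C=s$, and $s$ is real.

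If $s=0$, then~(\ref{C}) gives $\ad^2_{\Lambda_+}{\go p}=0$. Hence $\la\Lambda_+,\ad_J^2\Lambda_+\ra=\la J,\ad^2_{\Lambda_+}J\ra=0$, which contradicts the Lemma with $t=t'=\Lambda_+$. So $s\neq0$, and
\[
[\Lambda_+,{\go g}]=CT\subset\ad^2_{\Lambda_+}{\go p}=[\Lambda_+,{\go m}_+].
\]
This means that ${\go g}={\go h}_++{\go m}_+$, and the sum is direct by a dimension count. The reflection gives the same for ${\go h}_-$. Thus the reduction is non-degenerate.

Put $e=(1-P_+)\omega$ and $\bar e=(1-P_-)\bar\omega$. These two frames take values in ${\go m}_+$ and ${\go m}_-$, and they are not conjugates of each other. Setting $m=[\Lambda_+,p]$ in~(\ref{C}) gives $Q([m,\Lambda_+],[m',\Lambda_+])=-s\la m,m'\ra$ for $m,m'\in{\go m}_+$. Consequently,
\[
g=-s\la e,e\ra,\qquad dV=-g(Z,\cdot)=s\la W,e\ra=s\,dU .
\]
The reflection gives $g=-s'\la\bar e,\bar e\ra$ and $dV=s'dU$. By part (1) of the Lemma, $W$ does not vanish identically, so $s=s'$. After rescaling ${\cal L}$ and dropping a constant,
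\begin{equation}
g=-\la e,e\ra=-\la\bar e,\bar e\ra,\qquad V=U .
\label{gV}
\end{equation}

\subsection{The gauge algebra}

Define two ${\go d}$-connections on $N$, and their difference, by
\[
\A^+=(a,\;b+P_+\omega),\qquad \A^-=(a-P_-\bar\omega,\;b),\qquad
\theta=\A^+-\A^-=(P_-\bar\omega,\;P_+\omega).
\]
Let $\F^\pm$ be their curvatures. On ${\go d}$-valued tensors, $\nabla$ now includes $\A^-$ and $\bar\nabla$ includes $\A^+$. We need four sets of identities.

First, $\la\omega,\omega\ra=\la\bar\omega,\bar\omega\ra$, together with~(\ref{gV}) and $\omega(Z)=W$, gives
\begin{equation}
(\theta(X),\theta(X'))=0,\qquad\theta(Z)=0 .
\label{null}
\end{equation}

Second, on a solution the completion~(\ref{constraints}) is $\A_\pm=\A^\pm(\partial_\pm\phi)$, and it is flat. It can be written either as $\phi^*\A^-+\theta(\partial_+\phi)\,dx^+$ or as $\phi^*\A^+-\theta(\partial_-\phi)\,dx^-$. Computing its curvature in the two ways, we obtain
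\begin{equation}
(\nabla_Y\theta)(X)=\F^-(X,Y),\qquad(\bar\nabla_X\theta)(Y)=\F^+(X,Y).
\label{dtheta}
\end{equation}

Third, let ${\cal T}$ be the torsion of $\bar\nabla$. The Ricci identity applied to the second equation in~(\ref{dtheta}) is
\begin{align*}
&(\bar\nabla_X\F^+)(X',Y)-(\bar\nabla_{X'}\F^+)(X,Y)+\F^+({\cal T}(X,X'),Y)\\
&\hspace{4cm}=[\F^+(X,X'),\theta(Y)]-\theta(\bar R(X,X')Y).
\end{align*}
By the Bianchi identity, the left-hand side equals
\[
-(\bar\nabla_Y\F^+)(X,X')-\F^+({\cal T}(Y,X),X')-\F^+(X,{\cal T}(Y,X')).
\]
Since $\nabla_YX=\bar\nabla_YX-{\cal T}(Y,X)$ and $\A^-=\A^+-\theta$, this is the same as $-(\nabla_Y\F^+)(X,X')-[\theta(Y),\F^+(X,X')]$. Hence
\begin{equation}
(\nabla_Y\F^+)(X,X')=\theta(\bar R(X,X')Y).
\label{dF}
\end{equation}

Fourth, $k=e$ for the connection $\A^+$, and $\bar k=\bar e$ for $\A^-$. Projecting~(\ref{MC}) gives
\begin{equation}
\begin{aligned}
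P_+\rho(\F^+(X,X'))&=P_+[e(X),e(X')],\\
P_-\bar\rho(\F^-(Y,Y'))&=-P_-[\bar e(Y),\bar e(Y')].
\end{aligned}
\label{curv}
\end{equation}
For any $\xi,\eta\in{\go d}$ one has $(\xi,\eta)=\la\xi_L,\bar\rho(\eta)\ra+\la\rho(\xi),\eta_R\ra$. Since $\F^+_L=\F_a$ and $\F^-_R=\F_b$, it follows that
\begin{align*}
(\F^+(X,X'),\F^-(Y,Y'))={}&\la\F_b(Y,Y'),[e(X),e(X')]\ra\\
&-\la\F_a(X,X'),[\bar e(Y),\bar e(Y')]\ra .
\end{align*}
By~(\ref{basic}), $e$ is $\nabla$-parallel, so $e(R(Y,Y')X)=[\F_b(Y,Y'),e(X)]$. The same holds for $\bar e$, $\bar R$ and $\F_a$. The right-hand side above is therefore $g(\bar R(X,X')Y,Y')-g(R(Y,Y')X,X')$, and~(\ref{geometry}) gives
\begin{equation}
(\F^+(X,X'),\F^-(Y,Y'))=0 .
\label{orth}
\end{equation}

At each point of $N$, let ${\go l}^\pm\subset{\go d}$ be the span of the values of $\F^\pm$. By~(\ref{curv}) and part (3) of the Lemma, $\dim{\go l}^\pm\geq\dim{\go h}_\pm$. By~(\ref{orth}), ${\go l}^+$ and ${\go l}^-$ are orthogonal. They are therefore each other's orthogonal complements, and $\dim{\go l}^\pm=\dim{\go h}_\pm$ at every point.

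Consider the tensor $\Theta(X,X',X'')=(\F^+(X,X'),\theta(X''))$. By~(\ref{dF}) and~(\ref{dtheta}),
\[
(\nabla_Y\Theta)(X,X',X'')=(\theta(\bar R(X,X')Y),\theta(X''))+(\F^+(X,X'),\F^-(X'',Y)).
\]
This vanishes by~(\ref{null}) and~(\ref{orth}). So, in the radial gauge, $\Theta$ has constant components in the frame $e$. It also vanishes when $X''=Z$. The values $e(Z)=[\Lambda_+,J]$ span $[\Lambda_+,{\go p}]={\go m}_+$, by part (1) of the Lemma. Therefore $\Theta=0$, which means that $\theta$ takes values in $({\go l}^+)^\perp={\go l}^-$. By the reflection, $\theta$ also takes values in ${\go l}^+$.

Equation~(\ref{dF}) now shows that the subbundle ${\go l}^+$ is parallel for $\A^-$. Then $\nabla\theta$ takes values in ${\go l}^+$, and~(\ref{dtheta}) gives ${\go l}^-\subset{\go l}^+$. The reflection gives the opposite inclusion, so ${\go l}\equiv{\go l}^+={\go l}^-$ satisfies ${\go l}^\perp={\go l}$.

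A parallel subbundle is preserved by the curvature, so $[\F^-,{\go l}]\subset{\go l}$. Since the values of $\F^-$ span ${\go l}$, it is a subalgebra. In the radial gauge for $\A^-$, the subspace ${\go l}$ is constant and
\[
\A^-_i(\phi)=\int_0^1t\,\phi^j\,\F^-_{ji}(t\phi)\,dt\in{\go l}.
\]
Hence $\A^+=\A^-+\theta$ also takes values in ${\go l}$. Finally, (\ref{curv}) shows that $P_+\rho$ and $P_-\bar\rho$ map ${\go l}$ onto ${\go h}_+$ and ${\go h}_-$. The dimensions agree, so ${\go l}$ is regular at every $\gamma(\phi)$.

\subsection{Identification with the gWZW action}

Let ${\go l}$ be a Lagrangian subalgebra that is regular at a point of $G$. Near that point ${\go g}={\go m}_+\oplus\rho({\go l})$. Take a small slice $N$ whose tangent space, translated to ${\go g}$, is complementary to $\rho({\go l})$. On $N$, the unique ${\go l}$-valued solution of~(\ref{constraints}) has the form $\A_\pm=\A^\pm(\partial_\pm\phi)$. Substituting it in $I$ gives a Lagrangian of the form~(\ref{L}).

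By~(\ref{dI}), the variation of this action is $\int d^2x\,\la\gamma^{-1}\delta\gamma,\E\ra$. By~(\ref{Noether}), $\E$ is identically orthogonal to $\rho({\go l})$. So its field equations are equivalent to $\E=0$, which is (i) with $a=\A^+_L$ and $b=\A^-_R$. Regularity makes
\[
e=\gamma^{-1}d\gamma+\rho(\A^+),\qquad\bar e=d\gamma\gamma^{-1}+\bar\rho(\A^-)
\]
isomorphisms onto ${\go m}_+$ and ${\go m}_-$, which is (ii). The variation can be written as $\int d^2x\,\la e(\delta\phi),\E\ra$, and its second-derivative term is $\la e(\delta\phi),e(\partial_+\partial_-\phi)\ra$. So the metric is $-\la e,e\ra$, which is non-degenerate. This proves the existence statement.

Now take any sigma model form, in the gauge found in the previous subsection. Since $e=\gamma^{-1}d\gamma+\rho(\A^+)$ is an isomorphism onto ${\go m}_+$, the image $\gamma(N)$ is locally a slice. The connections $\A^\pm$ are the ${\go l}$-valued solutions of~(\ref{constraints}). The given form and the one built from $S_{\go l}$ on that slice thus have the same $\gamma$, $a$ and $b$.

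By~(\ref{gV}), they have the same metric and potential. They also have the same torsion, because $\nabla$ is fixed by the condition that $\pi_+$ be parallel. The two Lagrangians therefore differ by a total derivative, and Theorem~2 is proved.

In definite signature, $\la\,,\ra$ is definite on ${\go g}$, so a Lagrangian subalgebra meets ${\go h}_+$ and ${\go h}_-$ trivially. It is therefore the graph of an isometric isomorphism. Appendix~\ref{AppRegular} shows that every such graph is regular at some point, which proves the Corollary.

\section{Examples}
\label{Examples}

\subsection{The $S^3$ and ${\fl C}P^2$ sigma models}

In both cases ${\go h}_\pm\simeq{\go u}(1)$, so ${\go d}$ is a Lorentzian plane. Its only Lagrangian subalgebras are the two null lines, which give the vector and axial gaugings. Each of these reductions was shown in~\cite{M} to have two Lagrangians. By Theorem~2, there are no further sigma model forms.

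\subsection{The $SU(3)/SO(3)$ sigma model}

Take $\Lambda_+=i\mathop{\rm diag}(1,0,-1)$ and $\Lambda_-=i\mathop{\rm diag}(1,1,-2)$. Then ${\go h}_+=0$ and ${\go h}_-={\go{so}}(2)$, so there is no sigma model form. Nevertheless, Theorem~1 provides an exact action. Eliminating $\alpha$ from~(\ref{Szeta}) gives
\[
S=S_{\rm WZW}[\gamma]+\int d^2x\,\Bigl(\frac{\partial_+\zeta}{2\,\partial_-\zeta}\,\la j,j\ra-U\Bigr),
\qquad j=P_-(\partial_-\gamma\gamma^{-1}),
\]
with $\gamma\in SO(3)$.

\subsection{Principal chiral models}

Let $G$ be compact and simple, and let $F/G=G\times G/G$. After conjugating $\Lambda_\pm$ into the dominant chamber, ${\go h}_\pm$ is the full-rank subalgebra defined by the simple roots orthogonal to $\Lambda_\pm$. The restriction of $\la\,,\ra$ to each simple ideal is fixed by the lengths of its roots. Hence \emph{a sigma model form exists if and only if the two Dynkin subdiagrams are isomorphic by a map that preserves the root lengths}.

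For $SU(n)$, this says that the eigenvalues of $\Lambda_+$ and $\Lambda_-$ must have the same list of multiplicities. Equal dimensions are not enough: in $SU(6)$ the lists $(4,1,1)$ and $(3,3)$ both give $\dim{\go h}_\pm=17$. Isomorphic centralisers are not enough either. In $Spin(5)$ the long and the short simple root both give ${\go{su}}(2)\oplus{\go u}(1)$, but with different normalisations. The action~(\ref{Szeta}) covers all these cases.

In indefinite signature, Lagrangian subalgebras need not be graphs. Take $G=SL(n,{\fl R})$ and real diagonal $\Lambda_\pm$ with arbitrary multiplicities. Let ${\go l}$ consist of the pairs $(t+n_-,\,t+n_+)$, where $t$ is diagonal, $n_+\in{\go h}_+$ is strictly upper triangular, and $n_-\in{\go h}_-$ is strictly lower triangular. This is an isotropic subalgebra of dimension $\frac12\dim{\go d}$. So all these reductions have an exact gWZW action, of the partly null type of~\cite{KT}, even when $\dim{\go h}_+\neq\dim{\go h}_-$.

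\section{SSSG equations from sigma models with target-space $AdS_n$}
\label{AdS}

Here ${\go g}={\go{so}}(1,n-1)$ acts on ${\go p}={\fl R}^{1,n-1}$, and we take $n\geq3$, so that (H1) holds. If $\Lambda_\pm$ are both spacelike or both timelike, the actions of~\cite{M} apply.

If one is spacelike and the other timelike, the centralisers are ${\go{so}}(1,n-2)$ and ${\go{so}}(n-1)$. They have the same dimension $d$, but ${\go d}$ has signature $(d+n-2,\,d-n+2)$ up to an overall sign. Hence there is no Lagrangian subalgebra and no sigma model form. The action~(\ref{Szeta}) still applies.

\subsection{Lightlike reduction: absence of a sigma model form}

Let $\Lambda_\pm$ be null and not parallel, and let $\Delta\in{\go g}$ be the boost with $[\Delta,\Lambda_\pm]=\pm\Lambda_\pm$. Its eigenvalues $0,\pm1$ on ${\go g}$ give
\[
{\go g}={\go n}_-\oplus{\go g}_0\oplus{\go n}_+,\qquad
{\go g}_0={\fl R}\Delta\oplus{\go k},\qquad
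{\go h}_\pm={\go k}\oplus{\go n}_\pm,
\]
with ${\go k}={\go{so}}(n-2)$ and ${\go n}_\pm\simeq{\fl R}^{n-2}$. Since ${\go n}_\pm$ is orthogonal to all of ${\go h}_\pm$, the reduction is degenerate. By Theorem~2, \emph{the lightlike SSSG equations have no sigma model form, whatever the target and the potential}.

This is consistent with~\cite{HT}. There, the fields $u$ and $v$ introduced below are derivatives of potentials. Each potential contains $n-2$ arbitrary chiral functions that do not enter the SSSG solution. Theorem~2 shows that these cannot be removed within Lagrangians of the form~(\ref{L}) and dictionaries of the form (i).

\subsection{Lightlike reduction: an exact action}

We first recall the reduced equations~\cite{DJW,HT} in the present notation. Where the induced metric is non-degenerate, that is $U\neq0$, the ${\go n}_\pm$ gauge transformations bring $\gamma$ uniquely into the group $G_0$ generated by ${\go g}_0$. Write
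\[
A^L_+=a_++\gamma u\gamma^{-1},\qquad A^R_-=a_-+\gamma^{-1}v\gamma,
\]
with $a_\pm\in{\go k}$, $u\in{\go n}_-$ and $v\in{\go n}_+$, and put $K^0_+=\gamma^{-1}\partial_+\gamma+\gamma^{-1}a_+\gamma$. The three graded components of~(\ref{SSSG}) are
\begin{gather}
\partial_-u+[a_-,u]=0,\qquad\partial_+v+[a_+,v]=0,\label{uv}\\
\partial_-K^0_+-\partial_+a_-+[a_-,K^0_+]=[\Lambda_++u,\;\gamma^{-1}(\Lambda_-+v)\gamma].\label{Gauss}
\end{gather}
We consider the generic solutions, on which $U$, $u$ and $v$ do not vanish.

By~(\ref{uv}), the Euclidean norm $|u|$ depends only on $x^+$, and $|v|$ only on $x^-$. Choose unit vectors $\nu_\pm\in{\go n}_\pm$ with a common centraliser ${\go k}'\simeq{\go{so}}(n-3)$ in ${\go k}$. For $n=3$, their signs label the different sectors of solutions. Using the remaining gauge freedom, we can write
\begin{equation}
u=(\partial_+y^+)^2\,\nu_-,\qquad v=(\partial_-y^-)^2\,\nu_+,\qquad
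\gamma=(\partial_+y^+\partial_-y^-)^{\Delta}\,\tilde\gamma,
\label{dictionary}
\end{equation}
with increasing functions $y^\pm(x^\pm)$. Then~(\ref{uv}) just says that $a_\pm\in{\go k}'$.

Put $\tilde\Lambda_\pm=\Lambda_\pm+\nu_\mp$ and $p=\partial_+y^+\partial_-y^-$. The right-hand side of~(\ref{Gauss}) equals $p\,[\tilde\Lambda_+,\tilde\gamma^{-1}\tilde\Lambda_-\tilde\gamma]$. On the left-hand side $p$ drops out, because $\Delta$ is central in ${\go g}_0$ and $\partial_+\partial_-\log p=0$. Thus~(\ref{Gauss}) is equation~(\ref{SSSG}) for the data $(G_0,\tilde\Lambda_\pm)$, written in the coordinates $y^\pm$, with $a_\pm$ transforming as components of a one-form.

Both centralisers of $\tilde\Lambda_\pm$ in ${\go g}_0$ equal ${\go k}'$, and $[\tilde\Lambda_+,\tilde\gamma^{-1}\tilde\Lambda_-\tilde\gamma]$ lies in ${\go g}_0$. The form is non-degenerate on ${\go g}_0$ and on ${\go k}'$. So the proof of Theorem~1(c) applies unchanged, with ${\go l}$ the diagonal copy of ${\go k}'$. Call the resulting action $I_0$. Actions for a fixed conformal frame appear in~\cite{HT}, but they do not contain the two functions $y^\pm$.

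To restore these functions we regard $y^\pm$ as fields, as in parametrised field theory~\cite{Kuchar}. Let $I_0[\tilde\gamma,\tilde\A;y]$ be the pull-back of $I_0$ by a local diffeomorphism $x\mapsto y(x)$. It remains to make $y^+$ and $y^-$ chiral without adding modes. This is achieved by deriving both from one free scalar.

\medskip\noindent
{\bf Theorem 3.} {\it Let $\sigma$ be a real scalar with positive definite Hessian. The action
\begin{equation}
S=I_0[\tilde\gamma,\tilde\A;\,y^\pm=\partial_\pm\sigma]+\frac12\int d^2x\,\partial_+\sigma\,\partial_-\sigma
\label{Slight}
\end{equation}
is local and Poincar\'e invariant. It is exact for the generic solutions of the lightlike reduction of $AdS_n$, for every $n\geq3$.}

\medskip
The Lagrangian is rational in the second derivatives of $\sigma$, and translation invariance is clear. The boost $x^\pm\to\lambda^{\pm1}x^\pm$ induces $y^\pm\to\lambda^{\mp1}y^\pm$, which is a symmetry of $I_0$.

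The equations for $\tilde\gamma$ and $\tilde\A$ are those of $I_0$ in the coordinates $y$. A compactly supported variation $\delta y^\pm$ is the derivative of $y^\pm$ along a compactly supported vector field. The functional $I_0$ is unchanged when $y$, $\tilde\gamma$ and $\tilde\A$ are all dragged along that vector field. So its variation with respect to $y$ vanishes when the other equations hold.

The equation for $\sigma$ therefore reduces to $\partial_+\partial_-\sigma=0$. This says precisely that $y^\pm=\partial_\pm\sigma$ depends only on $x^\pm$. The local formulae~(\ref{dictionary}) then give a solution of~(\ref{uv}) and~(\ref{Gauss}).

Conversely, a generic solution determines $\sigma$ through
\[
\partial_+^2\sigma=|u|^{1/2},\qquad\partial_-^2\sigma=|v|^{1/2},\qquad\partial_+\partial_-\sigma=0,
\]
up to three constants. It determines the other fields up to gauge transformations and the constants of Theorem~1(c). This proves the theorem.

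\section{Conclusions}
\label{Conclusions}

The relation between $H^{(+)}$ and $H^{(-)}$ assumed in~\cite{BPS,M} is not needed for the existence of an action. By Theorems~1 and~3, there is an exact local Lorentz invariant action for every reduction of definite signature, for every reduction with semisimple $\Lambda_\pm$, and for the generic lightlike solutions in $AdS_n$. What that relation governs is the existence of an ordinary sigma model Lagrangian. Theorem~2 classifies those Lagrangians by the regular Lagrangian subalgebras of ${\go h}_-\oplus{\go h}_+$. In definite signature the gWZW models of~\cite{M} are the complete list.

Several limitations should be stated. Theorem~2 concerns Lagrangians of the form~(\ref{L}) with the dictionary (i). It does not exclude first-order actions such as that of~\cite{FR}, or higher-derivative ones such as~(\ref{Slight}). It also does not cover reducible spaces, or non-semisimple $\Lambda_\pm$ when ${\go p}_{\fl C}$ splits.

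The action~(\ref{Slight}) is not conformally invariant, although its solutions describe conformally invariant equations. We have not found an action for general $n$ that is both exact and conformally invariant, nor an exact action for arbitrary degenerate reductions. Global and quantum consistency of the new actions has not been addressed.

\appendix

\section{Proof of the Lemma}
\label{AppLemma}

The orbit ${\cal O}$ is connected and analytic, so a polynomial that vanishes on ${\cal V}$ vanishes on ${\cal O}$. We may therefore take ${\cal V}={\cal O}$.

(1) The complex span of ${\cal O}$ is a non-zero submodule of ${\go p}_{\fl C}$, which settles (H1). Under (H2), the elements of ${\go p}^{\pm1}$ are nilpotent, so a non-zero semisimple element has non-zero components in both summands. The summands are inequivalent, and hence the submodule is all of ${\go p}_{\fl C}$.

(2) Let ${\cal N}\subset{\go p}_{\fl C}\otimes{\go p}_{\fl C}$ be the common kernel of the bilinear forms $\la\,\cdot\,,\ad_J^2\,\cdot\,\ra$, $J\in{\cal O}$. It is a submodule, and it contains $t\otimes t'$. Under (H2) it is stable under $z$, so it also contains the components of $t\otimes t'$ in ${\go p}^1\otimes{\go p}^1$ and in ${\go p}^{-1}\otimes{\go p}^{-1}$. It is thus enough to show that ${\cal N}$ contains no non-zero product $t\otimes t'$ with both factors in one irreducible summand ${\go q}$ of ${\go p}_{\fl C}$.

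Such products define a closed $G_{\fl C}$-stable subvariety of ${\fl P}({\go q})\times{\fl P}({\go q})$. By Borel's fixed point theorem~\cite{Borel}, a connected solvable group acting on a non-empty projective variety has a fixed point. Applied to a Borel subgroup of $G_{\fl C}$, it shows that if the subvariety is non-empty then $v\otimes v\in{\cal N}$, where $v$ is a highest weight vector of ${\go q}$. Let $\lambda\neq0$ be its weight.

Measure the lengths of weights with the Killing form. Under (H2) the two summands are dual, so in both cases every weight $\nu$ of ${\go p}_{\fl C}$ has $|\nu|\leq|\lambda|$. The weights $\pm\lambda$ have multiplicity one. The operator $\ad_v^2$ shifts weights by $2\lambda$, and $|\nu+2\lambda|>|\lambda|$ unless $\nu=-\lambda$. So it annihilates every weight space of ${\go p}_{\fl C}$ except that of weight $-\lambda$.

Let $v'$ span that space, with $\la v,v'\ra=1$. Then $[v,v']$ is the element of the Cartan subalgebra of ${\go g}_{\fl C}$ dual to $\lambda$. Hence $\ad_v^2J=-\la\lambda,\lambda\ra\la v,J\ra\,v$, and
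\[
\la v,\ad_J^2v\ra=\la J,\ad_v^2J\ra=-\la\lambda,\lambda\ra\,\la v,J\ra^2 .
\]
By (1), this does not vanish on all of ${\cal O}$. So $v\otimes v\notin{\cal N}$, as required.

(3) The elements of ${\go h}_\pm$ that commute with ${\go m}_\pm$ form an ideal of ${\go g}$. This ideal annihilates $\Lambda_\pm$, hence its orbit, and hence ${\go p}$ by (1). It is zero because the action on ${\go p}$ is faithful.

If $h\in{\go h}_\pm$ is orthogonal to $[{\go m}_\pm,{\go m}_\pm]$, then $[h,{\go m}_\pm]$ is both contained in ${\go m}_\pm$ and orthogonal to it. So it vanishes, and $h=0$. This proves that $P_\pm[{\go m}_\pm,{\go m}_\pm]$ spans ${\go h}_\pm$.

\section{Regularity in definite signature}
\label{AppRegular}

Let ${\go g}$ be compact and ${\go l}$ the graph of an isometric isomorphism. If $P_+\rho(\xi)=0$ for some $\xi\in{\go l}$, then $\xi_R$ is the orthogonal projection of $\gamma^{-1}\xi_L\gamma$ on ${\go h}_+$. These two vectors have the same length, so $\rho(\xi)=0$. The same holds for $P_-\bar\rho$. Therefore ${\go l}$ is regular wherever $\rho$ is injective on ${\go l}$.

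Choose $\gamma$ where the rank of $\rho$ on ${\go l}$ is maximal, and let $\xi$ belong to its kernel ${\go s}\subset{\go l}$. Near $\gamma$ the orbits of ${\go l}$ form a foliation. The vector field generated by $\xi$ is tangent to that foliation and vanishes at $\gamma$. Its linearisation at $\gamma$ is $\ad_{\xi_R}$, which therefore maps ${\go g}$ into $\rho({\go l})$.

Moreover, $\rho([\xi,\eta])=[\xi_R,\rho(\eta)]$ for $\eta\in{\go l}$. Since all the operators involved are skew,
\[
\tr_{\go g}\ad^2_{\xi_R}=\tr_{{\go l}/{\go s}}\ad^2_\xi\;\geq\;\tr_{\go l}\ad^2_\xi=\tr_{{\go h}_+}\ad^2_{\xi_R}.
\]
Hence $\tr_{{\go m}_+}\ad^2_{\xi_R}\geq0$, which forces $[\xi_R,{\go m}_+]=0$. By part (3) of the Lemma, $\xi_R=0$, and so $\xi=0$. Thus ${\go l}$ is regular at $\gamma$.

\end{document}
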